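\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\giv}{\,|\,}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openpb}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Bounds on two coherent opinions are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can decide whether a given polynomial $t$ satisfies $E\,t(X,Y)\le 0$ whenever $X$ and $Y$ are two conditional probabilities of the same event. So the extremal problem of Dubins and Pitman for such pairs has no general algorithmic solution. We also identify all joint laws which can be the unique solution of this problem for a bounded measurable $t$, and deduce that exposed coherent laws are purely atomic.
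\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\mathcal G$ and $\mathcal H$ be sub-$\sigma$-fields of a probability space, let $A$ be an event, and put
\begin{equation}\label{XY}
X=P(A\giv\mathcal G)\qquad\text{and}\qquad Y=P(A\giv\mathcal H).
\end{equation}
These are the opinions about $A$ of two experts with a common prior and separate information. In the terminology of \cite{DDM}, the pair $(X,Y)$ and its law on $[0,1]^2$ are {\em coherent}. Coherent laws form a compact convex set $\CC$ \cite{DP,BP}. Write $\CC(p)$ for those with $EX=EY=p$. Dubins and Pitman \cite[p.~224]{DP} raised two problems, which were restated by Burdzy and Pitman \cite[Section 5]{BP}. The first is to evaluate, for a given target function $t$,
\begin{equation}\label{Mt}
M(t):=\sup_{\CC}E\,t(X,Y)\qquad\text{and}\qquad M_p(t):=\sup_{\CC(p)}E\,t(X,Y).
\end{equation}
The second is to describe the extreme points of $\CC$, among which the maximizers are to be sought.

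The first problem has been solved for a growing list of targets. These include $\max(x,y)$ \cite{DP}, the indicator of $|x-y|\ge1-\delta$ \cite{BPal}, the powers $|x-y|^r$ for $r\le2$ \cite{ABST,C}, and the negative of the covariance, as well as all powers $|x-y|^r$ when $p=\hf$ \cite{K}. It is natural to hope for a method which covers at least all polynomials. For two-term martingales $(X,Y)$ there is such a method: extreme laws have at most two atoms, so the problem falls to Tarski's decision procedure for real algebra \cite{T}. Our main result is that polynomial inequalities for two coherent opinions can instead express the outcome of an arbitrary computation. Recall that a set of integers is {\em recursively enumerable} if it is the set of inputs on which some program halts.

\begin{theorem}\label{thm:main}
For every recursively enumerable set $W\subseteq\{0,1,2,\ldots\}$ there is a polynomial $T(x,y,z)$ with integer coefficients such that the targets $T_n(x,y):=T(x,y,2^n)$ satisfy, for every $0<p<1$,
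\begin{align}
M(T_n)=M_p(T_n)=0&\quad\text{if } n\notin W,\label{main0}\\
M(T_n)\ge M_p(T_n)>0&\quad\text{if } n\in W.\label{main1}
\end{align}
\end{theorem}

Sharp bounds have usually been proved in one of two ways. One is reduction to $N\times N$ laws, under which each of $X$ and $Y$ takes at most $N$ values. The other is to exhibit a {\em certificate}, that is, a pair of bounded Borel functions $f,g$ with $t\le h_{f,g}$, where
\begin{equation}\label{hfg}
h_{f,g}(x,y):=\min\{(1-x)f(x)-(1-y)g(y),\ yg(y)-xf(x)\}.
\end{equation}
A certificate implies $M(t)\le0$, as recalled in Lemma \ref{lem:dual}. Theorem \ref{thm:main} limits both methods.

\begin{corollary}\label{crl:main}
There is an integer $d$ with the following properties, where $t$ ranges over integer polynomials of degree at most $d$.
\begin{itemize}
\item[(i)] No algorithm decides whether $M(t)\le0$. The same is true of $M_p(t)$ for each fixed $0<p<1$.
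\item[(ii)] There is no computable function $N(t)$ such that $M(t)\le0$ whenever $E\,t(X,Y)\le0$ for all $N(t)\times N(t)$ coherent laws.
\item[(iii)] Some $t$ with $M(t)\le0$ has no certificate with semialgebraic $f$ and $g$.
\item[(iv)] If ZFC is consistent, then some true inequality $M(t)\le0$ is not provable in ZFC.
\item[(v)] The set of moment vectors $(EX^iY^j)_{i+j\le d}$ of coherent laws is not semialgebraic.
\end{itemize}
\end{corollary}

In economic language \cite{ABS}, $M_p(t)$ is the value of a private persuasion problem. So it is undecidable whether a sender can earn a positive expected payoff, already with two states, two receivers, and a payoff which is a polynomial in their beliefs.

The difficulty persists for targets which only measure how far apart the opinions are. Call $t$ a {\em measure of disagreement} if it is continuous, $t(x,y)=t(y,x)$, $t(x,x)=0$, and $t(x',y')\ge t(x,y)$ whenever $x'\le x\le y\le y'$. For $|x-y|$ and $(x-y)^2$, expected disagreement is greatest when one expert sees the toss of a fair coin and the other sees nothing:
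\begin{equation}\label{coin}
P(X=0)=P(X=1)=\hf,\qquad Y=\hf.
\end{equation}

\begin{theorem}\label{thm:dis}
No algorithm decides, for a piecewise polynomial measure of disagreement $t$ specified by rational data, whether $M(t)$ is attained by \eqref{coin}.
\end{theorem}

Although the values \eqref{Mt} cannot be found by any general rule, the form of the maximizers can be described. Let $I$ be a non-empty interval of integers, finite or infinite. Let $J$ be a random element of $I$, and $A$ an event, with
\[
P(J=i)=w_i>0\qquad\text{and}\qquad P(A\giv J=i)=q_i\qquad(i\in I).
\]
Assume that $q_i\ne q_{i+1}$, and that $q_i\in\{0,1\}$ except possibly at endpoints of $I$. Put
\begin{equation}\label{zig}
X=P\big(A\giv\lfloor J/2\rfloor\big)\qquad\text{and}\qquad Y=P\big(A\giv\lceil J/2\rceil\big).
\end{equation}
These interlacing partitions are those of Rubinstein's electronic mail game \cite{R}. Call the law of $(X,Y)$ a {\em zigzag} if, in addition, $X$ is a one-to-one function of $\lfloor J/2\rfloor$ and $Y$ is a one-to-one function of $\lceil J/2\rceil$.

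\begin{theorem}\label{thm:zig}
For $m\in\CC$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $m$ is the only law attaining $M(t)$, for some bounded Borel $t$;
\item[(b)] $m$ is a purely atomic extreme point of $\CC$;
\item[(c)] $m$ is a zigzag.
\end{itemize}
Moreover, for every $m\in\CC$ and every bounded Borel $t:[0,1]^2\to\reals^k$, there is a mixture $m'$ of at most $k+1$ zigzags with
\begin{equation}\label{match}
\int t\,dm'=\int t\,dm.
\end{equation}
\end{theorem}

Thus whenever $M(t)$ is attained, it is attained by a zigzag. Burdzy and Pitman conjectured that all extreme coherent laws are $2\times2$. This was disproved in \cite{ABST,Z}. Cichomski and Os\k{e}kowski then showed that a finitely supported extreme law lives on a path of alternately horizontal and vertical steps \cite{CO1}, and that there are extreme laws with no atoms \cite{CO2}. Kravchenko \cite{K} asked whether a non-atomic law can be exposed, that is, be the unique maximizer for some target. The answer is no. For $\CC$ this is the implication from (a) to (b). For $\CC(p)$, apply \eqref{match} to the pair of functions $(t(x,y),x)$. We do not classify the remaining extreme laws, but by \eqref{match} they are never needed in an extremal problem with finitely many constraints on expectations.

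Section \ref{sec:back} collects the known results that we use. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:main}, Theorem \ref{thm:dis} in Section \ref{sec:dis}, and Theorem \ref{thm:zig} in Section \ref{sec:ext}. Section \ref{sec:open} lists some remaining questions.

\section{Background}\label{sec:back}

For $X,Y$ as in \eqref{XY} and real Borel functions $f,g$, put
\[
\Delta_{f,g}:=(\ind_A-X)f(X)-(\ind_A-Y)g(Y).
\]
The next lemma is the easy half of the duality used in \cite{ABS,K}.

\begin{lemma}\label{lem:dual}
We have $h_{f,g}(X,Y)\le\Delta_{f,g}$, with almost sure equality iff almost surely
\begin{equation}\label{slack}
f(X)\le g(Y)\text{ on }A\qquad\text{and}\qquad g(Y)\le f(X)\text{ on }A^c.
\end{equation}
If $f$ and $g$ are bounded, then $E\Delta_{f,g}=0$, so $E\,h_{f,g}(X,Y)\le0$.
\end{lemma}

\begin{proof}
The two terms in \eqref{hfg} are the values of $\Delta_{f,g}$ on $A$ and on $A^c$. Their difference is $f(x)-g(y)$. The last assertion follows from \eqref{XY}.
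\end{proof}

Replacing $\mathcal G$ and $\mathcal H$ by the $\sigma$-fields generated by $\lfloor NX\rfloor$ and $\lfloor NY\rfloor$ changes each opinion by at most $1/N$. So for an integer polynomial $t$, the suprema over $N\times N$ laws converge to $M(t)$ at an explicit rate. Each of them can be compared with any rational number by \cite{T}. Hence $M(t)$ can be computed to any prescribed accuracy, and the set of $t$ with $M(t)>0$ is recursively enumerable. Theorem \ref{thm:main} says that this set is as complicated as a recursively enumerable set can be.

We use the following standard fact \cite{M}. A {\em register machine} has finitely many registers holding non-negative integers, and finitely many instructions. One instruction is ``halt''. Each of the others has one of the forms
\begin{itemize}
\item add $1$ to register $i$ and go to instruction $j$;
\item if register $i$ is positive, subtract $1$ from it and go to $j$; otherwise go to $j'$.
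\end{itemize}
For each recursively enumerable $W$ there is such a machine which, started at its first instruction with registers $(n,0,\ldots,0)$, halts iff $n\in W$. We may assume that it empties all registers before halting.

Our coding of the machine by residue classes is that of Conway \cite{Co}. That piecewise rational maps of one variable can simulate such machines is due to Kurganskyy, Potapov and Sancho-Caparrini \cite{KPS}. Lemma \ref{lem:map} is a version of their result with the regularity that we need. Corollary \ref{crl:main} is analogous to the theorem of Hatami and Norine \cite{HN} on inequalities between graph densities, which rests on a different reduction, from Hilbert's tenth problem.

Finally, call a finite measure $\mu$ on triples $(x,y,a)\in[0,1]^2\times\{0,1\}$ {\em balanced} if
\begin{equation}\label{bal}
\int(a-x)f(x)\,d\mu=\int(a-y)f(y)\,d\mu=0\quad\text{for all bounded Borel } f.
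\end{equation}
A {\em lift} of $m$ is a balanced measure whose projection on $[0,1]^2$ is $m$. So the lifts of a coherent law are the possible laws of $(X,Y,\ind_A)$.

\begin{proposition}[\cite{CO1}]\label{prp:CO}
An extreme point of $\CC$ has exactly one lift $\mu$. Every balanced measure which is at most a constant multiple of $\mu$ is proportional to $\mu$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first turn the machine into a map of an interval, and then turn the map into an algebraic curve. The target will vanish on the curve, be positive only near points which represent halting, and be non-positive elsewhere. A halting computation then gives a pair of the form \eqref{zig} with positive expectation. The main task is to show that otherwise no coherent law can gain by leaving the curve. This is arranged by placing the curve near the corner $(0,1)$ of the square. There the opinions are radically different, so the weights $w_i$ in \eqref{zig} decay faster than errors can grow.

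Fix $W$. No constant in this section depends on $n$.

\subsection{A map of the interval}

By a {\em basic map} we mean a bijection between non-degenerate closed subintervals of $[0,1]$ with rational endpoints which is either a M\"obius map with rational coefficients, or the map $s\mapsto s^2$ on an interval not containing $0$.

\begin{lemma}\label{lem:map}
There is a map $\Phi$ from a finite disjoint union of closed subintervals of $[0,1]$ into $[0,1]$, whose branch on each interval is a composition of basic maps, with the following property. Let $K$ be the set of points at which all iterates of $\Phi$ are defined. There are a rational $s_*\in[0,1]\setminus K$ and a positive integer $N_0$ such that
\begin{equation}\label{sn}
s_n:=\frac{2^nN_0}{1+4^nN_0^2}
\end{equation}
belongs to $K$ if $n\notin W$, while the orbit of $s_n$ contains $s_*$ if $n\in W$.
\end{lemma}

\begin{proof}
Take a register machine for $W$. Assign distinct primes $p_1=2,p_2,\ldots$ to its registers, and further distinct primes $p_1',p_2',\ldots$ to its instructions. Let $k$ be the product of all these primes. Code the configuration with instruction $j$ and register contents $(c_i)$ by
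\[
N=(2k+1)\,p_j'\prod_i p_i^{c_i}.
\]
The residue $r\in\{1,\ldots,k\}$ of $N$ modulo $k$ determines $j$, and determines which registers are empty. Let $\mathcal R$ be the set of residues of codes whose instruction is not ``halt''. If $r\in\mathcal R$, the next code is $a_rN$, where the rational $a_r\ge1/k$ depends only on $r$. The initial code has the form $2^nN_0$. If the machine halts, it does so at a code $N_*$ which does not depend on $n$.

Define a partial map of $[1,\infty]$ by
\begin{align*}
F(z)&=z-k&&(k+1\le z\le\infty),\\
F(r+u)&=a_r/u+u/a_r&&(r\in\mathcal R,\ 0\le u\le 1/(2k)).
\end{align*}
For a code $N$ with residue $r$, repeated use of the first branch takes $N+1/N$ to $r+1/N$. If $r\in\mathcal R$, the next step leads to $N'+1/N'$ with $N'=a_rN$. If $N=N_*$, the orbit has left the domain of $F$. So $\Phi(s):=1/F(1/s)$ and $s_*:=1/(N_*+1/N_*)$ have the stated orbits.

The first branch of $\Phi$ is the M\"obius map $s/(1-ks)$. Each other branch is the composition
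\[
s\ \mapsto\ v=\frac{1/s-r}{a_r}\ \mapsto\ w=\frac{1-v}{1+v}\ \mapsto\ w^2\ \mapsto\ \frac{1-w^2}{2(1+w^2)}=\frac{v}{1+v^2}.
\]
Here $0\le v\le\hf$, so $\frac13\le w\le1$ and all four maps are basic.
\end{proof}

Since $\Phi$ is continuous on a closed domain, $K$ is closed. For $s$ in that domain,
\begin{equation}\label{Kinv}
s\in K\iff\Phi(s)\in K.
\end{equation}

\subsection{An algebraic curve}

A polynomial which vanishes on the graph of a branch of $\Phi$ vanishes on its algebraic continuation too, and this would allow false computations. We therefore replace these graphs by disjoint ovals. Put $\sigma(\xi):=(\xi-5)^2$.

\begin{proposition}\label{prp:curve}
There are a symmetric polynomial $R(\xi,\eta)$ with rational coefficients, a continuous function $D:\reals\to[0,4]$, and constants $L>3$, $\Lambda\ge1$, $\delta>0$ such that:
\begin{itemize}
\item[(i)] $D=0$ outside $[3,L]$, and $|R|\ge1$ outside $[3,L]^2$;
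\item[(ii)] $D(\eta)\le\Lambda\big(D(\xi)+|R(\xi,\eta)|\big)$ for all real $\xi,\eta$;
\item[(iii)] if $|\sigma(\xi)-s_*|\le\delta$, then $3\delta\le D(\xi)\le5\delta$;
\item[(iv)] if $n\notin W$, then $D(\xi)\le2|\sigma(\xi)-s_n|$ for all real $\xi$;
\item[(v)] if $n\in W$, there are $\zeta_0,\ldots,\zeta_\ell\in[3,L]$ with $\sigma(\zeta_0)=s_n$, $\sigma(\zeta_\ell)=s_*$,
\[
R(\zeta_{i-1},\zeta_i)=0\quad(1\le i\le\ell),\qquad\text{and}\qquad R(\zeta_\ell,\zeta_\ell)\ne0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: elementary maps.} Consider a polynomial $Q(s,s')$ with non-negative rational coefficients, no constant term, strictly positive coefficients of $s$ and $s'$, and $Q(1,0)\ge1$, $Q(0,1)\ge1$. The set
\begin{equation}\label{arc}
\{(s,s')\in[0,\infty)^2:Q(s,s')=1\}
\end{equation}
is the graph of a decreasing bijection $[0,\alpha]\to[0,\alpha']$ with $\alpha,\alpha'\le1$. Call such a bijection {\em elementary}. Its inverse is also elementary. It is Lipschitz, because both partial derivatives of $Q$ are positive on the compact set \eqref{arc}.

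Every basic map is a composition of elementary maps, in the sense of partial maps, so with exactly the right domain. To see this, note that $Q=s/b+s'$ gives the map $s\mapsto1-s/b$ on $[0,b]$. The case $b=1$ is the reflection of $[0,1]$. The map with parameter $b$, followed by the map with parameter $1-a/b$, has domain $[a,b]$ and is the increasing affine bijection onto $[0,1]$. Up to these maps, their inverses and the reflection, a basic map is one of
\[
s\mapsto\frac{(1+\lambda)s}{1+\lambda s}\quad(\lambda\ge0),\qquad s\mapsto(1-\lambda)s+\lambda s^2\quad(0<\lambda<1)
\]
on $[0,1]$ with rational $\lambda$, or the inverse of the first. Followed by the reflection, these two maps are elementary, with $Q=s+s'+\lambda ss'$ and $Q=(1-\lambda)s+\lambda s^2+s'$.

{\em Step 2: a graph.} Write each branch of $\Phi$ as $\phi_l\circ\cdots\circ\phi_1$ with elementary $\phi_j$. Inserting two reflections if necessary, assume $l\ge3$. Form a graph with vertices $1,\ldots,V$ which consists of one cycle of length $l$ for each branch, any two cycles having only the vertex $1$ in common. It has no loops or multiple edges. Attach $\phi_1,\ldots,\phi_l$ to the successive edges of the cycle, starting from $1$, and attach their inverses to the reversed edges. Each ordered pair $(i,j)$ of neighbors now carries an elementary map $\phi_{ij}$ and its polynomial $Q_{ij}$, with $Q_{ji}(s',s)=Q_{ij}(s,s')$.

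To the vertex reached after $r$ steps around a cycle, attach the closed set
\[
(\phi_r\circ\cdots\circ\phi_1)(K)\ \cup\ (\phi_l\circ\cdots\circ\phi_{r+1})^{-1}(K),
\]
where images and preimages are those of partial maps. By \eqref{Kinv} this set is $K$ both for $r=0$ and for $r=l$. So each vertex $i$ has a well defined closed set $K_i\subseteq[0,1]$, with $K_1=K$. Since the maps are injective,
\begin{equation}\label{Kij}
s\in K_i\iff\phi_{ij}(s)\in K_j\qquad\text{for $s$ in the domain of }\phi_{ij}.
\end{equation}

{\em Step 3: distances.} For $s\ge0$ let $d_i(s)\le4$ be the distance from $s$ to $K_i\cup[4,\infty)$. We claim that for some $\Lambda\ge4$, all neighbors $i,j$, and all $s,s'\ge0$,
\begin{equation}\label{dij}
d_j(s')\le\Lambda\big(d_i(s)+|Q_{ij}(s,s')-1|\big).
\end{equation}
First let $s'=\phi_{ij}(s)$, with $s$ in the domain $[0,\alpha]$ of $\phi_{ij}$. Let $u$ be a point of $K_i\cup[4,\infty)$ nearest to $s$. If $u\le\alpha$, then $\phi_{ij}(u)\in K_j$ by \eqref{Kij}, and the Lipschitz property gives the claim. If $u>\alpha$, then $\alpha\notin K_i$, and $d_i(s)\ge u-\alpha\ge d_i(\alpha)>0$. So the constant $4/d_i(\alpha)$ will do.

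Next, along any ray from the origin in the quadrant, the derivative of $Q_{ij}$ with respect to $s+s'$ is at least the smaller linear coefficient of $Q_{ij}$. Hence every $(s,s')$ in the quadrant lies within a constant times $|Q_{ij}(s,s')-1|$ of the arc \eqref{arc}. As $d_i$ and $d_j$ are $1$-Lipschitz, \eqref{dij} follows with a larger $\Lambda$.

{\em Step 4: ovals.} Put $\sigma_i(\xi)=(\xi-5i)^2$, so $\sigma_1=\sigma$. Let $L=5V+2$ and
\[
D(\xi):=\sum_i d_i(\sigma_i(\xi)),\qquad R(\xi,\eta):=\prod_{(i,j)}\big(Q_{ij}(\sigma_i(\xi),\sigma_j(\eta))-1\big),
\]
where the product is over ordered pairs of neighbors. The intervals $I_i=(5i-2,5i+2)$ are disjoint. The $i$th term of $D$ vanishes outside $I_i$, and the factor of $R$ indexed by $(i,j)$ is at least $3$ outside $I_i\times I_j$. So on $I_i\times I_j$, for neighbors $i,j$, the absolute value of that factor is at most $|R|$. Off all these boxes, $|R|\ge1$. This proves (i), and with \eqref{dij} it proves (ii).

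If $\sigma(\xi)<4$, then $D(\xi)=d_1(\sigma(\xi))$. This gives (iii) with $\delta=d_1(s_*)/4>0$. It also gives (iv) when $\sigma(\xi)<4$, since $s_n\in K$. When $\sigma(\xi)\ge4$, the right side of (iv) is at least $6$.

For (v), follow the orbit from $s_n$ to $s_*$ one elementary map at a time, and represent the value $s$ at vertex $i$ by $5i+\sqrt s$. Consecutive representatives make a factor of $R$ vanish. The point $(\zeta_\ell,\zeta_\ell)$ lies in $I_1\times I_1$, where $|R|\ge1$ because the graph has no loops.
\end{proof}

\subsection{The target}

Choose a rational $\eps>0$ such that $\gamma:=\eps L\le1/(20\Lambda^2)$. For $(x,y)\in[0,1]^2$ write
\[
\xi=x/\eps,\qquad\eta=(1-y)/\eps,\qquad R=R(\xi,\eta).
\]
With $b(x)=x(1-x)(1-2x)$, define
\begin{align}
H_n&:=R^2\,\big[(\sigma(\xi)-s_n)^2+(y-\hf)^2\big]\,\big[b(x)^2+b(y)^2\big],\notag\\
U&:=(\sigma(\xi)-s_*)^2+(\sigma(\eta)-s_*)^2,\notag\\
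t_n&:=(\rho-U)\,H_n.\label{tn}
\end{align}
The small rational $\rho>0$ is chosen in the next proof. Note that $t_n=0$ on $\{0,\hf,1\}^2$. The certificate will be a multiple of
\begin{equation}\label{fg}
f(x):=D(\xi)^2,\qquad g(y):=D(\eta)^2.
\end{equation}

\begin{lemma}\label{lem:upper}
There are $\rho,\kappa>0$ such that $t_n\le\kappa\,h_{f,g}$ on $[0,1]^2$ for all $n\notin W$.
\end{lemma}

\begin{proof}
Write $h=h_{f,g}$. Items (i)--(iv) below refer to Proposition \ref{prp:curve}. By (i), $f(x)=0$ unless $x\in[3\eps,\gamma]$, and $g(y)=0$ unless $1-y\in[3\eps,\gamma]$. Therefore
\begin{equation}\label{hlow}
h\ge\min\{\hf f-\gamma g,\ \hf g-\gamma f\}.
\end{equation}
By (ii), $g\le2\Lambda^2(f+R^2)$, so $\gamma g\le\frac14(f+R^2)$. Since $R$ is symmetric, also $\gamma f\le\frac14(g+R^2)$. Thus
\begin{equation}\label{hR}
h\ge-R^2/4.
\end{equation}

Let $\beta>0$ be the minimum of $b^2$ on $[3\eps,\gamma]$. We claim that for $n\notin W$,
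\begin{equation}\label{hH}
h\ge-4H_n/\beta.
\end{equation}
If $f(x)=g(y)=0$, then $h=0$. Otherwise $b(x)^2+b(y)^2\ge\beta$, and there are two cases. If $y\ge\frac34$, then $H_n\ge\beta R^2/16$, so \eqref{hR} gives \eqref{hH}. If $y<\frac34$, then $\eta>L$, so $g(y)=0$ and $|R|\ge1$. Then (iv) gives
\[
h\ge-f(x)\ge-4(\sigma(\xi)-s_n)^2\ge-4H_n/\beta.
\]

Put $\kappa=\beta\delta^2/8$. As $s_n\in[0,1]$, the $H_n$ have a common upper bound $\bar H$ on the square. Choose a rational $\rho>0$ with $\rho\le\delta^2/2$ and $\rho\bar H\le3\kappa\delta^2$. Where $U>\delta^2$, \eqref{hH} gives
\[
t_n\le-\delta^2H_n/2\le\kappa h.
\]
Where $U\le\delta^2$, (iii) and \eqref{hlow} give $h\ge(\frac92-25\gamma)\delta^2\ge3\delta^2$. So there $t_n\le\rho\bar H\le\kappa h$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $n\in W$, then $E\,t_n(X,Y)>0$ for some coherent $(X,Y)$.
\end{lemma}

\begin{proof}
Take $\zeta_0,\ldots,\zeta_\ell$ from Proposition \ref{prp:curve}(v), and put $\zeta_i=\zeta_\ell$ for $i>\ell$. Define positive weights by
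\[
w_{-1}=w_0,\qquad\frac{w_{i+1}}{w_i+w_{i+1}}=\eps\zeta_i\quad(i\ge0).
\]
They are summable, since $\eps\zeta_i\le\frac1{20}$. Normalize them to be the law of $J$. Let $A$ be the event that $J$ is odd, and define $(X,Y)$ by \eqref{zig}. On the event $J\in\{i,i+1\}$, with $i\ge0$, we have $X=\eps\zeta_i$ if $i$ is even, and $Y=1-\eps\zeta_i$ if $i$ is odd. So:
\begin{itemize}
\item if $J=-1$, then $(X,Y)=(1,\hf)$;
\item if $J=0$, then $(X,Y)=(\eps\zeta_0,\hf)$;
\item if $J=i\ge1$, then $(\xi,\eta)$ is $(\zeta_{i-1},\zeta_i)$ or $(\zeta_i,\zeta_{i-1})$.
\end{itemize}
For $J\le\ell$, one of the three factors of $H_n$ vanishes. For $J>\ell$ all three are positive and $U=0$, so $t_n(X,Y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The point masses at $(0,0)$ and $(1,1)$ are coherent, and $t_n$ vanishes at both points. So $M_p(t_n)\ge0$. If $n\notin W$, Lemmas \ref{lem:dual} and \ref{lem:upper} give $M(t_n)\le0$. If $n\in W$, give the law of Lemma \ref{lem:lower} a small positive weight, and divide the remaining weight between $(0,0)$ and $(1,1)$ so that the mean is $p$. This shows that $M_p(t_n)>0$. Finally, by \eqref{sn} and \eqref{tn}, $(1+4^nN_0^2)^2\,t_n(x,y)$ is a fixed polynomial in $x$, $y$ and $2^n$ with rational coefficients. Clear denominators to obtain $T$.
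\end{proof}

\begin{proof}[Proof of Corollary \ref{crl:main}]
Take $W$ recursively enumerable but undecidable, and let $d$ be the degree of $T$. Then (i) is immediate. Part (ii) follows from (i), because the inequality for $N\times N$ laws is decidable by \cite{T}.

The complement of $W$ is not recursively enumerable, so neither is $\{t:M(t)\le0\}$. To prove (iii) and (iv), we show that the $t$ with a certificate, or with a proof, form a recursively enumerable subset of this set. For (iii), run through all pairs of formulas of real algebra, with free real parameters, as candidates for the graphs of $f$ and $g$. Whether some choice of parameters yields a certificate for $t$ is decidable by \cite{T}. For (iv), run through all proofs in ZFC. A false inequality $M(t)\le0$ has a finite rational counterexample, so it is refutable in ZFC, hence not provable if ZFC is consistent.

If the set in (v) were semialgebraic, then $\{z\in\reals:M(T(\cdot,\cdot,z))>0\}$ would be a finite union of intervals. Then $W$ would be finite or cofinite.
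\end{proof}

\section{Proof of Theorem \ref{thm:dis}}\label{sec:dis}

We keep the notation of Section \ref{sec:main}, with $W$ undecidable, and add a small multiple of $t_n$ to a strictly monotone function. Let $f_0$ equal $1$ on $[0,\frac25]$, $5-10x$ on $[\frac25,\frac35]$, and $-1$ on $[\frac35,1]$. With $f,g$ as in \eqref{fg}, put
\[
h_0:=h_{f_0,-f_0}\qquad\text{and}\qquad h_1:=h_{f-g,\,g-f}.
\]
By \eqref{hfg} both functions are symmetric in $(x,y)$, and $|h_0|\le2$.

Consider the triangle $\Theta=\{(x,y)\in[0,1]^2:y-x\ge\frac25\}$. On $\Theta$ we have $g(x)=f(y)=0$, so $h_1=h_{f,g}$. On the part of $\Theta$ where $x+y\ge1$ we have $y\ge\frac7{10}$ and $x\le\frac35$, so
\[
h_0=(1-x)f_0(x)-(1-y).
\]
This has slope $1$ in $y$ and slope at most $-1$ in $x$. Since $h_0(x,y)=h_0(1-y,1-x)$, throughout $\Theta$ the slope of $h_0$ is at least $1$ in $y$ and at most $-1$ in $x$.

Choose a rational $\lambda>0$ so that $\lambda\kappa h_1$, $\lambda t_n$ and the first partial derivatives of $\lambda t_n$ are bounded by $1$ in absolute value on the square, for all $n$. Let $\chi(u)$ be $0$ for $u\le\frac25$, $1$ for $u\ge\frac9{20}$, and linear in between. For $x\le y$ define
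\[
\hat t_n(x,y)=\hat t_n(y,x):=\chi(y-x)\,\big(3+h_0(x,y)+\lambda t_n(x,y)\big).
\]
On $\Theta$ both factors are non-negative, non-increasing in $x$ and non-decreasing in $y$. So $\hat t_n$ is a measure of disagreement. It is a rational polynomial on each of finitely many fixed rational polygons, and it can be computed from $n$. Its value at $(0,\hf)$ and at $(1,\hf)$ is $3$, so its expectation under \eqref{coin} is $3$.

Suppose $n\notin W$. Then $\hat t_n\le3+h_0+\lambda\kappa h_1$. This holds on $\Theta$ and its mirror image by Lemma \ref{lem:upper}. Elsewhere the left side is $0$ and the right side is non-negative. So $M(\hat t_n)=3$ by Lemma \ref{lem:dual}.

Suppose $n\in W$, and take $(X,Y,A)$ from the proof of Lemma \ref{lem:lower}. Then $|X-Y|\ge\hf-\gamma\ge\frac9{20}$. The pair $(f_0(X),-f_0(Y))$ equals $(-1,0)$ if $J=-1$, equals $(1,0)$ if $J=0$, and equals $(1,1)$ otherwise. So \eqref{slack} holds for $(f_0,-f_0)$, and $E\,h_0(X,Y)=0$. The only value of $(X,Y)$ with $X>Y$ is $(1,\hf)$, and $t_n(1,\hf)=t_n(\hf,1)=0$. Hence
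\[
E\,\hat t_n(X,Y)=3+\lambda E\,t_n(X,Y)>3.
\]
Thus \eqref{coin} attains $M(\hat t_n)$ iff $n\notin W$.\qed

\section{Extreme coherent distributions}\label{sec:ext}

\subsection{Walks}

Take two disjoint copies of $[0,1]$ as vertices, one for the values of $x$ and one for those of $y$. Regard $(x,y,1)$ as an edge from $x$ to $y$, and $(x,y,0)$ as an edge from $y$ to $x$. Both edges lie {\em over} the point $(x,y)$. Put $\pi(x)=x$ on the first copy and $\pi(y)=1-y$ on the second. For a measure $\mu$ on edges, let $\mu_{\rm out}$ and $\mu_{\rm in}$ be the induced measures of the initial and final vertex. Then \eqref{bal} says that
\begin{equation}\label{inout}
\pi(v)\,\mu_{\rm in}(dv)=(1-\pi(v))\,\mu_{\rm out}(dv).
\end{equation}

A {\em walk} is a sequence of edges $\omega=(e_i,i\in I)$, indexed by an interval of integers, with $e_i$ leading from $v_{i-1}$ to $v_i$. We require $\pi=1$ at the first vertex and $\pi=0$ at the last, when these exist, and $0<\pi<1$ at all other vertices. Its {\em weights} $w_i>0$ are determined up to a factor by
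\begin{equation}\label{weights}
w_{i+1}/(w_i+w_{i+1})=\pi(v_i).
\end{equation}
If they are summable, the {\em measure of the walk} $\sum_iw_i\delta_{e_i}$ satisfies \eqref{inout}, so it is balanced.

A walk {\em shuttles} over $(x,y)\in(0,1)^2$ while it alternates between the two edges over that point. Each round trip multiplies the weight by $x(1-y)/(y(1-x))$. So shuttling until time $+\infty$ has finite total weight if $x<y$, and shuttling from time $-\infty$ has finite total weight if $x>y$.

A balanced probability $\mu$ generates a random walk, as follows. Draw $e_0$ from $\mu$. For $i\ge0$, stop if $\pi(v_i)=0$, and otherwise draw $e_{i+1}$ from $\mu$ conditioned on its initial vertex being $v_i$. Extend backward in the same way, conditioning on the final vertex and stopping when $\pi=1$. By \eqref{inout} and induction, this is almost surely a well defined walk, and the law of each $e_i$ is absolutely continuous with respect to $\mu$. Normalize by $w_0=1$, and let $\theta^i\omega=(e_{i+j})_j$. Then for measurable $\Psi\ge0$ and every integer $i$,
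\begin{equation}\label{shift}
E[w_i\Psi(\theta^i\omega);\,i\in I]=E[\Psi(\omega);\,-i\in I].
\end{equation}
Indeed, let $i=1$, and consider the vertex between the edges numbered $-1$ and $0$ in the argument of $\Psi$. On the left it has the measure $\frac{\pi}{1-\pi}\mu_{\rm in}$, and on the right $\mu_{\rm out}$, both restricted to $0<\pi<1$. These agree by \eqref{inout}. Given that vertex, the walk is generated by the same rules on both sides. Iteration gives \eqref{shift} for $i>0$. Applying that case to $w_{-i}\,\Psi\circ\theta^{-i}$ gives it for $-i$.

The next lemma is a form of the Hopf decomposition of ergodic theory. Call a Borel set $B$ of edges {\em wandering} if almost surely $e_i\in B$ for at most one $i$.

\begin{lemma}\label{lem:wander}
Let $\mu$ be the lift of an extreme coherent law. If $\mu(B)>0$ for some wandering $B$, then almost surely on the event $e_0\in B$ the walk has summable weights and its measure is proportional to $\mu$. In particular, $\mu$ is purely atomic.
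\end{lemma}

\begin{proof}
Let $\Gamma=\sum_iw_i\delta_{e_i}$. For a Borel set $G$ of edges, \eqref{shift} gives
\[
E[\Gamma(G);\,e_0\in B]=\sum_iP(e_0\in G,\ -i\in I,\ e_{-i}\in B)\le\mu(G).
\]
So almost surely on the event $e_0\in B$, the measure $\Gamma$ is finite and balanced, with $\Gamma(B)=1$. For each subevent $F$, the measure $E[\Gamma;F]$ is balanced and at most $\mu$. By Proposition \ref{prp:CO} it equals $P(F)\,\mu/\mu(B)$. Hence $\Gamma=\mu/\mu(B)$ almost surely on the event $e_0\in B$.
\end{proof}

\subsection{Atomic laws}

\begin{proof}[Proof that (b) implies (c) in Theorem \ref{thm:zig}]
Let $\mu$ be the lift of $m$. Call an atom of $m$, and an edge over it, {\em two-way} if $\mu$ charges both edges over the atom. Call the other charged edges {\em one-way}. By \eqref{bal}, two-way atoms lie in $(0,1)^2$.

Suppose first that all atoms are two-way. By Proposition \ref{prp:CO}, any coherent law carried by finitely many of them equals $m$. An atom on the diagonal carries a zigzag with one state. Two atoms on opposite sides of the diagonal which share a coordinate carry a zigzag with two states. One of these configurations must occur. Otherwise $X\ne Y$, and the sign $Z$ of $X-Y$ is both a function of $X$ and a function of $Y$. This would give
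\[
E|X-Y|=E[(X-\ind_A)Z]+E[(\ind_A-Y)Z]=0.
\]

Now suppose that there is a one-way edge $e$. As in \cite{CO1}, no one-way edge lies on a closed directed path of charged edges. If it did, it would lie on a simple directed cycle of length at least $4$. Moving the same small mass from each edge of the cycle to its reverse would preserve $m$, $\mu_{\rm in}$ and $\mu_{\rm out}$, and so produce a second lift.

Thus $\{e\}$ is wandering. By Lemma \ref{lem:wander}, $\mu$ is the measure of a walk which uses $e$ only at time $0$. Let $e_b$ be its first two-way edge with $b>0$, if there is one, and let it lie over $(x,y)$. We claim that $x<y$. If $x=y$, take the lift of the point mass at $(x,y)$. If $x>y$, take the measure of the walk which shuttles over $(x,y)$ from time $-\infty$ and then follows $e_b,e_{b+1},\ldots$. In both cases we get a non-zero balanced measure which is at most a multiple of $\mu$ and does not charge $e$. This contradicts Proposition \ref{prp:CO}.

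So we may replace the walk from time $b$ on by shuttling over $(x,y)$. Symmetrically, the last two-way edge $e_a$ with $a<0$, if there is one, lies over a point with $x>y$. Replace the walk up to time $a$ by shuttling over that point. The measure of the new walk is at most a multiple of $\mu$, hence proportional to $\mu$.

Consequently $m$ is carried by the points under the edges $e_i$ with $a\le i\le b$, where a bound is omitted if $a$ or $b$ does not exist. Of any two consecutive edges in this range at least one is one-way, so this path repeats no vertex. Let $J$ be the index of the point $(X,Y)$, shifted by $1$ if necessary. Then $X$ and $Y$ generate the same partitions as $\lfloor J/2\rfloor$ and $\lceil J/2\rceil$. The values of $P(A\giv J)$ alternate between $0$ and $1$ along the one-way edges, and lie in $(0,1)$ at two-way ends. So $m$ is a zigzag.
\end{proof}

\begin{proof}[Proof that (c) implies (a)]
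Let $z_i=(x_i,y_i)$ be the value of $(X,Y)$ when $J=i$, and let $S$ be the set of these distinct points. The non-empty sets $C_i=\{i,i+1\}\cap I$ are the cells of the first expert for even $i$, and of the second for odd $i$. Attach to them a bounded sequence of numbers $c_i$, with $c_{i-1}=c_i$ if $i$ is an endpoint of $I$, and $c_{i-1}<c_i$ for all other $i\in I$. Each expert has different opinions on different cells. So there are bounded Borel $f,g$ such that $f(X)=c_i$ on $C_i$ for even $i$, and $g(Y)=c_i$ on $C_i$ for odd $i$.

At endpoints $f(x_i)=g(y_i)$. At interior indices the sign of $f(x_i)-g(y_i)$ alternates, as does $q_i$. After changing the signs of both $f$ and $g$ if necessary, \eqref{slack} holds. Put $t=h_{f,g}-\ind_{S^c}$. By Lemma \ref{lem:dual}, $M(t)=0$ and $m$ attains it.

Any maximizer is carried by $S$, with masses $w_i'$ say, and satisfies \eqref{slack}. Whenever $w_i'>0$, its conditional probability of $A$ at $z_i$ is $q_i$. At interior indices this follows from \eqref{slack}. At an endpoint it holds because one coordinate of $z_i$ equals $q_i$ and is shared with no other point of $S$. The opinion $v$ on a cell $\{i,i+1\}\subseteq I$ lies strictly between $q_i$ and $q_{i+1}$, and coherence requires
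\[
w_i'(q_i-v)+w_{i+1}'(q_{i+1}-v)=0.
\]
The $w_i$ satisfy the same equations. So $w_i'/w_i$ is constant, and the maximizer is $m$.
\end{proof}

\subsection{The other extreme laws}

We need certificates which may be unbounded. They are handled by truncation, as is usual in optimal transport.

\begin{lemma}\label{lem:trunc}
Let $\tau$ be bounded and Borel, with $E\,\tau(X,Y)=0$. Suppose that $\tau(X,Y)\le h_{f,g}(X,Y)$ almost surely, for real Borel functions $f,g$. Then $\tau(X,Y)=h_{f,g}(X,Y)=\Delta_{f,g}$ almost surely.
\end{lemma}

\begin{proof}
Let $f_u,g_u$ be $f,g$ truncated to $[-u,u]$. Fix $(x,y)$, and consider $\psi(u)=h_{f_u,g_u}(x,y)$ for $u\ge0$. It starts at $0$, and equals $h_{f,g}(x,y)$ from $u_0=\max(|f(x)|,|g(y)|)$ on. Suppose $f(x)\le g(y)$, so that $\psi(u)=(1-x)f_u(x)-(1-y)g_u(y)$. If $f(x)\le0\le g(y)$, then $\psi$ is non-increasing. Otherwise, on $[0,u_0]$ it equals
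\[
(1-x)\min(f(x),u)-(1-y)u\qquad\text{or}\qquad(1-y)\min(|g(y)|,u)-(1-x)u,
\]
and so is concave. The case $g(y)\le f(x)$ is the same, with the second term of \eqref{hfg}. In all cases $\psi(u)\ge\min(0,h_{f,g}(x,y))$.

By Lemma \ref{lem:dual}, the variables $\Delta_{f_u,g_u}$ therefore have mean $0$ and are almost surely at least $-\sup|\tau|$. Fatou's lemma gives $E\Delta_{f,g}\le0=E\,\tau(X,Y)$. Since $\tau(X,Y)\le h_{f,g}(X,Y)\le\Delta_{f,g}$, all three are equal.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $m$ be an extreme coherent law which is not purely atomic, and let $t:[0,1]^2\to\reals^k$ be bounded and Borel. Then $\bar t:=\int t\,dm$ equals $\int t\,dm'$ for some coherent $m'$ with finite support.
\end{lemma}

\begin{proof}
Let $(X,Y,\ind_A)$ have the law $\mu$ which lifts $m$. By Lemma \ref{lem:wander}, wandering sets are $\mu$-null. This applies to the edges which end where $\pi=0$, and to those which start where $\pi=1$. Together with \eqref{inout}, it shows that $m$ is carried by $(0,1)^2$.

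Let $S\subseteq(0,1)^2$ be a Borel set with $m(S)=1$. Let $V_<$ be the set of vertices connected, by finitely many edges over $S$, to an edge over a point of $S$ with $x<y$. Define $V_>$ similarly. These sets are analytic, hence universally measurable. We claim that
\begin{equation}\label{conn}
\text{almost surely the vertices $X$ and $Y$ belong to }V_<\cap V_>.
\end{equation}
The event $F=(X\notin V_<)$ almost surely equals $(Y\notin V_<)$, so $E[X-Y;F]=0$. As $X\ge Y$ on $F$, we get $X=Y$ on $F$. So for each Borel $G$, the event $F\cap(X\in G)$ is determined both by $X$ and by $Y$, and the restriction of $\mu$ to it is balanced. By Proposition \ref{prp:CO} its probability is $0$ or $1$. If $P(F)>0$, this makes $m$ a point mass, which is excluded. The same argument applies to $V_>$, and \eqref{conn} follows.

Let $\MM(S)$ be the convex set of vectors $\int t\,dm'$, for coherent $m'$ carried by a finite subset of $S$. It is non-empty, since by \eqref{conn} there is a walk over $S$ with summable weights which begins and ends by shuttling. Choose $S$ to minimize the dimension of the affine hull of $\MM(S)\cup\{\bar t\}$, and suppose that $\bar t\notin\MM(S)$. By separation, there is a linear functional $\ell$ with $\ell(u-\bar t)\le0$ for all $u\in\MM(S)$, and with strict inequality for some $u$. Put $\tau=\ell(t-\bar t)$, so $E\,\tau(X,Y)=0$. For an edge $e$ over $(x,y)$ write $\tau(e)=\tau(x,y)$.

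For $v\in V_<\cap V_>$ define
\[
\phi(v):=\frac1{1-\pi(v)}\ \sup\ \sum_{i\ge1}w_i\tau(e_i).
\]
The supremum is over sequences of consecutive edges over $S$ which start at $v$ and eventually shuttle over a point with $x<y$. The weights are given by \eqref{weights} with $w_1=1$. Such sequences exist, so $\phi(v)>-\infty$. Next, fix one sequence over $S$ which shuttles from time $-\infty$ over a point with $x>y$ and then arrives at $v$. Joining it to any of the sequences above gives a walk whose measure, once normalized, is the lift of a finitely supported coherent law on $S$. So the weighted sum of $\tau$ along the joined walk is at most $0$, and $\phi(v)<\infty$. The sets $\{\phi>c\}$ are analytic, so $\phi$ is universally measurable.

If an edge $e$ over $S$ leads from $v$ to $v'$, then placing $e$ in front of a sequence from $v'$ shows that
\[
(1-\pi(v))\,\phi(v)\ge\tau(e)+\pi(v')\,\phi(v').
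\]
Let $f$ and $g$ be real Borel functions which agree with $\phi$ almost surely at the vertices $X$ and $Y$ respectively. The last inequality, for the two edges over $(X,Y)$, says that $\tau(X,Y)\le h_{f,g}(X,Y)$ almost surely. By Lemmas \ref{lem:trunc} and \ref{lem:dual}, equality holds, and so does \eqref{slack}.

Now \eqref{slack} says that the function equal to $f$ on the first copy of $[0,1]$ and to $g$ on the second is almost surely non-decreasing along the random walk. For each rational $c$, the set of edges along which it passes from below $c$ to above $c$ is therefore wandering, hence null. So $f(X)=g(Y)$ almost surely, and
\[
S':=\{(x,y)\in S:\ f(x)=g(y),\ \tau(x,y)=h_{f,g}(x,y)\}
\]
has $m(S')=1$. By Lemma \ref{lem:dual}, $\int\tau\,dm'=0$ for every coherent $m'$ carried by a finite subset of $S'$. So $\ell(u-\bar t)=0$ on $\MM(S')\cup\{\bar t\}$. This set therefore has a smaller affine hull than $\MM(S)\cup\{\bar t\}$, contrary to the choice of $S$.
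\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:zig}]
Let $\mathcal Z\subseteq\reals^k$ be the convex hull of the integrals of $t$ against zigzags. We use two standard facts. By Choquet's theorem \cite{P}, every coherent law is a mixture of extreme ones. Also, the mean of a bounded random vector with values in a convex subset of $\reals^k$ belongs to that subset.

If $m\in\CC$ is purely atomic, then so are almost all of its extreme components. These are zigzags, so $\int t\,dm\in\mathcal Z$. By Lemma \ref{lem:finite}, $\int t\,dm\in\mathcal Z$ for every extreme $m$ as well, and hence for every $m\in\CC$. Carath\'eodory's theorem now gives \eqref{match}.

Finally, a unique maximizer is extreme, and by \eqref{match} it is a finite mixture of zigzags. So (a) implies (b).
\end{proof}

\section{Open problems}\label{sec:open}

The degree in Corollary \ref{crl:main} depends on the size of a universal machine, and we have made no attempt to keep it small.

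\begin{openpb}
Find the least $d$ for which $M(t)\le0$ is undecidable for integer polynomials of degree $d$.
\end{openpb}

The targets in Theorem \ref{thm:dis} depend on the location of the two opinions as well as on their distance.

\begin{openpb}
Is $M(t)\le c$ decidable, for rational $c$, when $t$ is an integer polynomial in $|x-y|$? Is it decidable when $t$ is the indicator of a semialgebraic set defined over the rationals?
\end{openpb}

The opinions in Lemma \ref{lem:lower} are strongly dependent. This suggests:

\begin{openpb}
Are polynomial inequalities decidable for coherent $X$ and $Y$ which are independent?
\end{openpb}

The target that we used to single out a given zigzag is discontinuous.

\begin{openpb}
Which infinite zigzags are the unique maximizer for a continuous target?
\end{openpb}

\begin{thebibliography}{ABST21}

\bibitem[ABS23]{ABS}
I. Arieli, Y. Babichenko and F. Sandomirskiy.
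Feasible conditional belief distributions. arXiv:2307.07672.

\bibitem[ABST21]{ABST}
I. Arieli, Y. Babichenko, F. Sandomirskiy and O. Tamuz.
Feasible joint posterior beliefs. {\em J. Polit. Econ.}, 129:2546--2594, 2021.

\bibitem[BPa21]{BPal}
K. Burdzy and S. Pal.
Can coherent predictions be contradictory? {\em Adv. in Appl. Probab.}, 53:133--161, 2021.

\bibitem[BPi20]{BP}
K. Burdzy and J. Pitman.
Bounds on the probability of radically different opinions. {\em Electron. Commun. Probab.}, 25, 2020. Cited from arXiv:1903.07773.

\bibitem[Cic20]{C}
S. Cichomski.
Maximal spread of coherent distributions: a geometric and combinatorial perspective. arXiv:2007.08022.

\bibitem[CO23a]{CO1}
S. Cichomski and A. Os\k{e}kowski.
Coherent distributions on the square -- extreme points and asymptotics. {\em J. Appl. Probab.}, doi:10.1017/jpr.2024.1. arXiv:2305.09547.

\bibitem[CO23b]{CO2}
S. Cichomski and A. Os\k{e}kowski.
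On the existence of extreme coherent distributions with no atoms. arXiv:2311.08140.

\bibitem[Con72]{Co}
J. H. Conway.
Unpredictable iterations. In {\em Proceedings of the 1972 Number Theory Conference}, pages 49--52. Univ. Colorado, Boulder, 1972.

\bibitem[DDM95]{DDM}
A. P. Dawid, M. H. DeGroot and J. Mortera.
Coherent combination of experts' opinions. {\em Test}, 4:263--313, 1995.

\bibitem[DP80]{DP}
L. E. Dubins and J. Pitman.
A maximal inequality for skew fields. {\em Z. Wahrsch. Verw. Gebiete}, 52:219--227, 1980.

\bibitem[HN11]{HN}
H. Hatami and S. Norine.
Undecidability of linear inequalities in graph homomorphism densities. {\em J. Amer. Math. Soc.}, 24:547--565, 2011.

\bibitem[Kra24]{K}
E. Kravchenko.
Coherent distributions: Hilbert space approach and duality. arXiv:2405.04375.

\bibitem[KPS08]{KPS}
O. Kurganskyy, I. Potapov and F. Sancho-Caparrini.
Reachability problems in low-dimensional iterative maps. {\em Internat. J. Found. Comput. Sci.}, 19:935--951, 2008.

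\bibitem[Min67]{M}
M. L. Minsky.
{\em Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[Phe01]{P}
R. R. Phelps.
{\em Lectures on Choquet's Theorem}. Springer, second edition, 2001.

\bibitem[Rub89]{R}
A. Rubinstein.
The electronic mail game: strategic behavior under ``almost common knowledge''. {\em Amer. Econ. Rev.}, 79:385--391, 1989.

\bibitem[Tar51]{T}
A. Tarski.
{\em A Decision Method for Elementary Algebra and Geometry}. University of California Press, second edition, 1951.

\bibitem[Zhu22]{Z}
T. Zhu.
{\em Some Problems on the Convex Geometry of Probability Measures}. PhD thesis, University of California, Berkeley, 2022.

\end{thebibliography}
\end{document}
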